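# The difficulty of critical bootstrap percolation is EXPSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** The difficulty α of a critical two-dimensional bootstrap percolation model determines the exponent of its critical probability. Hartarsky and Mezei showed that α is computable in doubly exponential time and is NP-hard to compute. We determine the exact complexity. The problem is EXPSPACE-complete, even if one asks only whether α = 1 and the rules have a bounded total number of sites. Approximating α within a small power of the input size is also EXPSPACE-hard. With unary coordinates the problem is PSPACE-complete. Finally, α can be computed in time 2^{O(n)} on inputs of size n if and only if E = ESPACE.

## 1. Introduction

### 1.1 Definitions

An *update family* 𝒰 is a finite family of finite nonempty subsets of ℤ²∖{0}, called *rules*. A set X ⊆ ℤ² is *closed* if x ∈ X whenever x + U ⊆ X for some U ∈ 𝒰. The *closure* [A] is the smallest closed set containing A. It is the set of sites eventually infected from A.

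For a direction u, let H_u = {x ∈ ℤ² : ⟨x,u⟩ < 0}. The direction is *stable* if no rule is contained in H_u. The family is *critical* if every open semicircle contains a stable direction and some semicircle contains only finitely many [4].

For an isolated stable direction u, let α(u) be the least size of a set Z ⊆ ℤ²∖H_u such that [H_u ∪ Z]∖H_u is infinite. Put α(u) = 0 for unstable u, and α(u) = ∞ for non-isolated stable u. The *difficulty* is

$$\alpha(\mathcal U)=\min_C\ \max_{u\in C}\ \alpha(u),$$

where C ranges over open semicircles. Bollobás, Duminil-Copin, Morris and Smith [3] proved that a critical family has critical probability (log n)^{−1/α+o(1)} on the n × n torus.

We measure the input as in [8]:

$$D=2\max\Big\{\|x\|_\infty : x\in\bigcup_{U\in\mathcal U}U\Big\},\qquad s(\mathcal U)=\sum_{U\in\mathcal U}|U|,\qquad \|\mathcal U\|=s(\mathcal U)\log D.$$

Logarithms are to base 2. Coordinates are written in binary unless stated otherwise. Hardness refers to polynomial-time many-one reductions. We write E = DTIME(2^{O(n)}) and ESPACE = DSPACE(2^{O(n)}). Intervals of positions are intervals of integers.

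### 1.2 Previous results

To my knowledge, the best previous bounds are those of Hartarsky and Mezei [8].

- The difficulty can be computed in time exp(O(D²)). Their algorithm simulates the process on a region whose size is exponential in D, and so can be doubly exponential in ‖𝒰‖. They note that computability was proved independently by Balister, Bollobás, Morris and Smith.
- Computing the difficulty is NP-hard.

They asked whether α can be well approximated in polynomial time (Question 1), whether it can be computed in time e^{O(‖𝒰‖)} (Question 3), and whether the problem is in NP (Question 4).

For supercritical families, and for certain classes of critical families in dimension at least three, Balister, Bollobás, Morris and Smith report that the exponent of the critical probability is uncomputable (see [2, §1]). Those results do not apply to critical families in the plane.

### 1.3 New results

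**Theorem 1.** The difficulty of a critical family can be computed in work space D^{O(1)}.

**Theorem 2.** For every language ℒ ∈ ESPACE there are a constant C and a polynomial-time map ω ↦ 𝒰_ω from words to critical families such that

$$s(\mathcal U_\omega)\le C,\qquad \log D\le C(|\omega|+1),\qquad \alpha(\mathcal U_\omega)=1\iff\omega\in\mathcal L.$$

**Corollary 3.**

(a) Deciding whether α(𝒰) ≤ k, given a critical family 𝒰 and an integer k, is EXPSPACE-complete. It remains so when k = 1 and s(𝒰) is bounded by a suitable absolute constant. In particular, the problem is in neither NP nor PSPACE.

(b) Space 2^{O(‖𝒰‖)} suffices to compute α. For some c > 0, space O(2^{c‖𝒰‖}) does not suffice.

(c) The difficulty can be computed in time 2^{O(‖𝒰‖)} if and only if E = ESPACE.

**Theorem 4.**

(a) It is EXPSPACE-hard to distinguish critical families with α = 1 from those with α > ‖𝒰‖^{1/6}.

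(b) With unary coordinates, deciding whether α ≤ k is PSPACE-complete. Moreover, for some c > 0, it is PSPACE-hard to distinguish α = 1 from α > (D‖𝒰‖)^c.

Thus Question 4 of [8] has a negative answer. So does Question 1, for approximation ratios up to ‖𝒰‖^{1/6}. Neither answer needs a complexity-theoretic assumption. Question 3 is equivalent to E = ESPACE. By padding, this equality follows from P = PSPACE and implies EXP = EXPSPACE.

### 1.4 Method

Theorem 1 combines ideas from [8], namely the covering algorithm of [4] and a pigeonhole bound, with Savitch's theorem.

For the lower bounds we simulate Turing machines by Horn clauses with delays. Such simulations are standard in temporal databases [5, 6], where finiteness of the derived set has also been studied [9]. Bootstrap percolation presents two further obstacles. There is only one kind of infected site, and α is a minimum over all initial sets. These sets may contain stray sites, or may superimpose many shifted computations. Section 4 deals with the encoding and with stray sites. Section 6 deals with superposition.

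We use Savitch's theorem and the space hierarchy theorem in their standard forms [1].

## 2. Proof of Theorem 1

The O(D²) directions perpendicular to sites of rules cut the circle into open arcs on which stability is constant. Every isolated stable direction is a cut point. In the definition of α it suffices to consider semicircles whose endpoints are cut points. A pointer into the input takes O(D²) bits. It therefore suffices to compute α(u) in space D^{O(1)} for one isolated stable direction u.

Extend a primitive vector perpendicular to u to a basis of ℤ² with entries of absolute value at most D/2, and change coordinates. This preserves criticality and difficulties. So we may assume that u = e₂, that H_u is H = ℤ × ℤ_{<0}, and that all rules lie in [−R,R]², where R ≤ D². The *height* of a site is its second coordinate.

Call a finite set Z ⊆ ℤ²∖H *spreading* if [H ∪ Z]∖H is infinite. We use three simple facts.

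- If v is stable, every half-plane {x : ⟨x,v⟩ ≤ m} is closed. In particular, taking the closure does not increase the maximum height.
- A union of closed sets at pairwise ℓ^∞-distance greater than 2R is closed.
- We have α(u) ≤ R. Indeed, (ε,1) is unstable for all small ε > 0, so some rule lies in H ∪ ([−R,−1] × {0}). Hence [−R,−1] × {0} is spreading.

**Lemma 2.1.** Let B = 24R⁴. If Z ⊆ ℤ² is finite and all its heights are at least y, then [Z] is finite and all its heights are at least y − B|Z|.

*Proof.* Let V consist of the stable vectors among ±e₁, ±e₂ and ±x^⊥, where x ranges over sites of rules. Every open semicircle is either entirely stable or contains a boundary point of the stable set, and the stable set is topologically closed. So every open semicircle contains the direction of a vector in V. Hence V positively spans ℝ², and [Z] lies in a bounded polygon.

By Carathéodory's theorem and Cramer's rule, there are v, v′ ∈ V and integers c ≥ 1 and a, b ≥ 0, all at most 2R², with ce₂ + av + bv′ = 0. Put

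$$f_0(x)=cx_2,\qquad f_1(x)=a\langle x,v\rangle,\qquad f_2(x)=b\langle x,v'\rangle.$$

Then f₀ + f₁ + f₂ = 0 and |f_i(x)| ≤ 4R³‖x‖_∞. For finite nonempty Y define

$$m_i(Y)=\max_Y f_i,\qquad \mu(Y)=\sum_i m_i(Y),\qquad T(Y)=\{x\in\mathbb Z^2: f_i(x)\le m_i(Y)\text{ for all } i\}.$$

The set T(Y) is closed and contains Y. If p ∈ T(Y), p′ ∈ T(Y′) and ‖p − p′‖_∞ ≤ 2R, then

$$m_i(Y\cup Y')-f_i(p)\le \big(m_i(Y)-f_i(p)\big)+\big(m_i(Y')-f_i(p')\big)+8R^4.$$

Summing over i gives μ(Y ∪ Y′) ≤ μ(Y) + μ(Y′) + B.

Partition Z into singletons, which have μ = 0. Repeatedly merge two parts whose sets T(·) are within distance 2R. When no merge is possible, each part Y has μ(Y) ≤ B(|Y| − 1), and the union of the sets T(Y) is closed. This union therefore contains [Z]. Finally, every x ∈ T(Y) satisfies

$$cx_2=-f_1(x)-f_2(x)\ge m_0(Y)-\mu(Y)\ge cy-B|Z|.\qquad∎$$

Put h = R(BR + 2R) and Λ = 2^{2Rh}.

**Lemma 2.2.** Let Y ⊆ [a,b] × [0,h) be non-spreading. Then [H ∪ Y]∖H ⊆ [a − Λ, b + Λ] × [0,h).

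*Proof.* Let X = [H ∪ Y]. Then X∖H is finite and has heights in [0,h). Suppose its rightmost column is e > b + Λ. A window of 2R columns has at most Λ possible patterns. So there are b < i < j ≤ e such that X has the same pattern on the columns [i, i + 2R) and [j, j + 2R).

Form X′ by deleting the columns [i,j) and shifting all later columns left by j − i. Then X′ agrees with X on columns less than i + 2R, and with a translate of X on columns at least i. Any 2R + 1 consecutive columns lie in one of these two ranges, so X′ is closed.

The set X′ contains H ∪ Y, but X′∖H misses column e. This contradicts the minimality of X. The left side is treated in the same way. ∎

**Lemma 2.3.** Up to horizontal translation, every spreading set Z of minimum size lies in [0,W] × [0,h), where W = R(2Λ + 2R).

*Proof.* We know that |Z| ≤ R. List −1 and the heights of Z in increasing order. Suppose two consecutive values differ by more than BR + 2R. Split Z there into a lower part Z₁ and a nonempty upper part Z₂.

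By minimality, Z₁ is not spreading. By Lemma 2.1, [Z₂] is finite and is at distance more than 2R from [H ∪ Z₁]. Their union is closed, so Z is not spreading, a contradiction. Hence all heights of Z are less than h.

Next suppose that two consecutive occupied columns are more than 2Λ + 2R apart. Split Z there into Z₁ and Z₂. Neither part is spreading. By Lemma 2.2, no translate of a rule meets both [H ∪ Z₁]∖H and [H ∪ Z₂]∖H. So [H ∪ Z₁] ∪ [H ∪ Z₂] is closed, again a contradiction. ∎

The algorithm enumerates, in order of size, the sets Z ⊆ [0,W] × [0,h) with |Z| ≤ R. Each takes R^{O(1)} bits to write down. By Lemma 2.2, Z is non-spreading if and only if there is a closed set X with

$$H\cup Z\ \subseteq\ X\ \subseteq\ H\cup\big([-\Lambda,W+\Lambda]\times[0,h)\big).$$

Since e₂ is stable, closedness needs to be checked only at sites of [−Λ − R, W + Λ + R] × [0,h). A nondeterministic machine can guess and check X column by column, storing only 2R + 1 columns and a counter. This uses space R^{O(1)}. By Savitch's theorem, the test can be done deterministically in space R^{O(1)}.

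By Lemma 2.3, the first spreading set found has size α(u). ∎

## 3. Programs

A *program* P consists of a finite set of *types*, a distinguished *start type* σ, and finitely many *clauses*

$$\tau(x)\leftarrow\tau_1(x-d_1),\dots,\tau_r(x-d_r).$$

Here r ≥ 1, and the *delays* d_i are nonnegative integers written in binary. The left side is the *head*, and the terms on the right are the *premises*. We discard any clause whose head is one of its premises, since it has no effect.

A *fact* is an expression τ(x) with *position* x ∈ ℤ. Each clause may be applied at every x ∈ ℤ. For finite A ⊆ ℤ, let P(A) be the set of facts derivable from {σ(a) : a ∈ A}. We say that P *survives from* A if P(A) is infinite, and *dies from* A otherwise.

Let |P| be the total number of heads and premises. Let w(P) be the maximum of 1 and all the delays.

A *ruler program* has an additional distinguished type ρ that occurs in no head, and each of its clauses has a premise of a type other than ρ. For such a program, P[h] is the set of facts derivable from σ(0), ρ(0), …, ρ(h).

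Fix a deterministic one-tape Turing machine ℳ. Write a configuration as a word of length S ≥ 3 in which the scanned letter also carries the state. The first and last letters are a special symbol #. We consider only runs in which the head never visits these two cells.

**Lemma 3.1.** Suppose we are given h ≥ S and an initial configuration γ, described as r blocks of equal letters with their lengths in binary. In polynomial time one can construct a ruler program P with |P| = O_ℳ(r) and w(P) ≤ 2h such that P[h] is infinite if and only if ℳ does not halt from γ. The type σ occurs in no head.

*Proof.* The types are σ, ρ, ι and the letters. The clauses

$$\iota(x)\leftarrow\sigma(x),\qquad \iota(x)\leftarrow\iota(x-1),\ \rho(x)$$

derive ι exactly on [0,h].

Index the word γ# by 0, …, S. For each block of a letter a occupying [i,j] in this word, add the clause

$$a(x)\leftarrow \iota(x-h-i),\ \iota(x-j).$$

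It derives a exactly on [h + i, 2h + i] ∩ [j, h + j] = [h + i, h + j]. So γ# is written on [h, h + S].

Let f(a,b,c) be the next content of a cell holding b whose neighbours hold a and c. Set f(a,#,c) = #. Leave f undefined when b carries a halting state, and define it arbitrarily on any remaining triples. Whenever f(a,b,c) = e, add the clause

$$e(x)\leftarrow a(x-S-1),\ b(x-S),\ c(x-S+1).$$

These clauses derive facts only at positions greater than h + S. By induction on the position, each position carries at most one letter, and the successive configurations of ℳ are written one after another starting at h. If ℳ does not halt, then P[h] is infinite.

If ℳ halts, the halting state appears at some position x > h. Then x + S carries no letter. Whenever a position y > h + S carries no letter, neither do y + S and y + S + 1. Since S and S + 1 are coprime, all sufficiently large positions carry no letter. So P[h] is finite. ∎

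## 4. From programs to update families

We treat two cases together.

- **Ordinary case:** P is a program, K ≥ 1 is arbitrary, and h = 1.
- **Ruler case:** P is a ruler program, K = 1, and h ≥ 1 is arbitrary.

### 4.1 Markers

Suppose P has t types. Choose a prime p between (K + 1)(t + 1) and twice that number. The Erdős–Turán set [7]

$$M=\{2pi+(i^2\bmod p):0\le i<p\}\subseteq[0,2p^2)$$

contains 0, and the differences of its ordered pairs of distinct elements are all distinct. Put L = 4p². Then each nonzero residue modulo L equals m − m′ for at most one pair (m,m′) ∈ M².

Choose disjoint *markers* M_τ ⊆ M of size K + 1, one for each type τ and one for a new symbol ⊥. In the ruler case we make one exception and take M_ρ = {0}. Encode a set F of facts by

$$\operatorname{enc}(F)=\bigcup_{\tau(x)\in F}(Lx+M_\tau)\subseteq\mathbb Z.$$

**Lemma 4.1.** Let a₁, …, a_k be distinct modulo L, let F₁, …, F_k be sets of facts, and let Y ⊆ ℤ satisfy k + |Y| ≤ K. Put

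$$X_0=Y\cup\bigcup_{j=1}^k\big(a_j+\operatorname{enc}(F_j)\big).$$

If |M_τ| = K + 1 and b + M_τ ⊆ X₀, then b = a_j + Lx for some j and x with τ(x) ∈ F_j. In particular, X₀ contains no translate of M_⊥.

*Proof.* Suppose m ∈ M_τ and b + m ∈ a_j + enc(F_j). Write b + m = a_j + Lx + m′, where m′ ∈ M_{τ′} and τ′(x) ∈ F_j.

If b ≡ a_j (mod L), then m = m′. Hence τ = τ′ and b = a_j + Lx, as required. Otherwise m − m′ ≡ a_j − b is a nonzero residue, which determines m.

So if the conclusion fails, each set a_j + enc(F_j) contains at most one point of b + M_τ. Then X₀ contains at most K of its K + 1 points, a contradiction. ∎

### 4.2 The family

The family 𝒰 has the following rules.

1. *Clause rules.* For each clause τ(x) ← τ₁(x − d₁), …, τ_r(x − d_r) and each m ∈ M_τ, take
$$\Big(\bigcup_{i}(M_{\tau_i}-Ld_i-m)\times\{0\}\Big)\cup\{(0,-1)\}.$$
2. *Start rules.* For each m ∈ M_σ, take {(−m,h), (0,−1)} ∪ (M_⊥ × {−1}).
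3. *Side rules.* Take the two sets ((M_⊥ ± L) × {0}) ∪ {(0,−1)}.
4. *Falling rules*, in the ruler case only. Take {(0,1), (0,−h)} and {(−L,1), (0,−h)}.

No rule contains the origin, because no head is one of its own premises. The construction takes time polynomial in K, |P|, log w(P) and log h, and

$$s(\mathcal U)=O(K^2|P|),\qquad D=O\big(K^2|P|^2w(P)+h\big).\tag{1}$$

Every rule contains a site on the negative vertical axis, so the closed lower semicircle is stable. Every rule contains a site of nonnegative height, so e₂ is stable. The side rules make every other direction unstable. Hence 𝒰 is critical, and α(𝒰) = α(e₂) is the least size of a spreading set.

The clause rules imitate the clauses. Thus, if H and enc(F) × {0} are infected, the encoding of every fact derivable from F becomes infected in row 0.

We say that a rule U *fires* at z in X if z + U ⊆ X.

**Proposition 4.2 (ordinary case).** If P survives from {0}, then α(𝒰) = 1. If P dies from every set of size at most K, then α(𝒰) > K.

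*Proof.* From H ∪ {(0,1)}, the start rules infect M_σ × {0}. Hence enc(P({0})) × {0} becomes infected. This proves the first claim.

For the second, let Z ⊆ ℤ²∖H have size at most K. Let Y be the set of first coordinates of its sites in row 0. Split the first coordinates of its sites in row 1 into nonempty sets a_j + LA_j, for j = 1, …, k, with the a_j distinct modulo L. Put F_j = P(A_j).

Each F_j is finite, and k + |Y| ≤ K. With X₀ as in Lemma 4.1, it suffices to show that

$$X=H\cup Z\cup(X_0\times\{0\})$$

is closed.

A row of positive height has at most K sites of X, so it contains no translate of a marker. Row 0 contains no translate of M_⊥. Therefore, outside H, side rules never fire, and start and clause rules can fire only in row 0.

If the start rule for m fires at (b + m, 0), then (b,1) ∈ Z. So b = a_j + Lx with σ(x) ∈ F_j, and b + m ∈ X₀.

If a clause rule for m ∈ M_τ fires at (b + m, 0), then b − Ld_i + M_{τ_i} ⊆ X₀ for all i. Lemma 4.1 gives b = a_j + Lx and τ_i(x − d_i) ∈ F_j. The index j is the same for all i, since it is determined by b modulo L. Hence τ(x) ∈ F_j, and b + m ∈ X₀. ∎

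**Proposition 4.3 (ruler case).** We have α(𝒰) = 1 if and only if P[h] is infinite.

*Proof.* Put

$$\Delta=\{(Li,y):0\le y\le h,\ 0\le i\le h-y\},\qquad X=H\cup\Delta\cup\big(\operatorname{enc}(P[h])\times\{0\}\big).$$

We claim that [H ∪ {(0,h)}] = X. The falling rules infect Δ, whose bottom row encodes ρ(0), …, ρ(h). The start rules infect the encoding of σ(0). So the closure contains X.

We now check that X is closed. In each row of positive height, all first coordinates of X are multiples of L. Such a row contains no translate of a two-element marker. By Lemma 4.1, row 0 contains no translate of M_⊥. At sites outside H we therefore have the following.

- Side rules never fire.
- A start rule can fire only in row 0. It must use the site (0,h), so it fires in M_σ × {0}.
- A falling rule must use a site of Δ of positive height, so it fires in Δ.
- A clause rule has a premise of a type other than ρ, so it can fire only in row 0. Suppose the rule for m fires at (b + m, 0). By Lemma 4.1, b = Lx and all premises not of type ρ belong to P[h]. For a premise ρ(x − d), we have L(x − d) ∈ enc(P[h]). Only M_ρ contains 0, so this premise also belongs to P[h]. Hence so does the head, and (b + m, 0) ∈ X.

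This proves the claim. In particular, α = 1 if P[h] is infinite.

Suppose now that P[h] is finite. By horizontal translation, it suffices to show that no set {(0,y)} with y ≥ 0 is spreading. If y ≤ h, then (0,y) ∈ X and we are done.

If y > h, we claim that H ∪ {(0,y)} is closed. Consider a site of height y′ ≥ 0. A clause rule or side rule needs two infected sites in row y′. A start rule needs an infected site in row h if y′ = 0, and two infected sites in row y′ − 1 otherwise. A falling rule needs y′ = y − 1 ≥ h, together with an infected site in row y′ − h ∈ [0,y). None of these is available. ∎

## 5. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* We may assume that ℒ ⊆ {0,1}*. For a word ω of length n, let v be the integer with binary expansion 1ω.

Fix a machine ℳ that, given the unary input 1^v, recovers ω and decides whether ω ∈ ℒ. It then loops forever if ω ∈ ℒ, and halts otherwise. For a suitable integer constant c, it works within a configuration of length S = 2^{c(n+1)}. With □ denoting a blank, its initial configuration is

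$$\#\ (q_0,1)\ 1^{v-1}\ \square^{S-v-2}\ \#,$$

which has at most five blocks.

Lemma 3.1 with h = 2S − 1 gives a ruler program with |P| = O(1) and w(P) ≤ 4S, such that P[h] is infinite exactly when ω ∈ ℒ. Proposition 4.3 and (1) finish the proof. ∎

*Proof of Corollary 3.* (a) Theorem 1 puts the problem in ESPACE. By padding, ESPACE contains an EXPSPACE-complete language. Apply Theorem 2 to this language. The last assertion follows because NP ⊆ PSPACE, and PSPACE ≠ EXPSPACE by the space hierarchy theorem.

(b) The upper bound follows from Theorem 1. For the lower bound, use the hierarchy theorem to choose ℒ ∈ ESPACE that cannot be decided in space O(2ⁿ). Theorem 2 gives ‖𝒰_ω‖ ≤ C²(n + 1). So we may take c = C^{−2}.

(c) By Theorem 2, an algorithm running in time 2^{O(‖𝒰‖)} would put every language of ESPACE in E. Conversely, if E = ESPACE, then the problem in (a) is in E. Section 2 showed that α ≤ D². Trying k = 1, …, D² therefore computes α in time 2^{O(‖𝒰‖)}. ∎

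## 6. Hardness of approximation

To apply Proposition 4.2, we need a program that dies from every set of at most K starting positions. Dying from {0} does not suffice, because a clause can combine facts from different starting positions. We now transform any program into one that is robust against this.

### 6.1 Three tools

**Abbreviations.** Let C = c₀ + {0,c₁} + … + {0,c_k}, with integers c_i ≥ 0. We allow the abbreviations

$$\tau(x)\leftarrow\exists d\in C:\tau'(x-d),\qquad\qquad \tau(x)\leftarrow\forall d\in C:\tau'(x-d).$$

To implement them, take new types η₀, …, η_k and the clauses η₀(x) ← τ′(x − c₀) and τ(x) ← η_k(x). For ∃, add the two clauses η_i(x) ← η_{i−1}(x) and η_i(x) ← η_{i−1}(x − c_i) for each i ≥ 1. For ∀, add one clause with both premises instead.

The cost in size is O(k + 1). If τ′ holds at finitely many positions, so do all the η_i. The interval [0,2^k) is a set of this form.

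**Dilation.** For q ≥ 1, let qP be P with every delay multiplied by q. In qP, different residue classes modulo q do not interact. So if the a_j are distinct modulo q, then

$$(qP)\Big(\bigcup_j(a_j+qA_j)\Big)=\bigcup_j\{\tau(a_j+qx):\tau(x)\in P(A_j)\}.\tag{2}$$

In particular, dilation preserves survival from {0}.

**No long gaps.** If P survives from {0}, then

$$\text{for every }x\ge1,\text{ some fact of }P(\{0\})\text{ has position in }[x-w(P),\,x-1].\tag{3}$$

Indeed, among the facts at positions at least x, choose one with a shortest derivation. The premises of its last step lie in this interval.

### 6.2 Separating the starting positions

**Lemma 6.1.** Suppose that P has t types and dies from {0}. Put w = w(P), and let N ≥ (5K²tw)² be even. For every A with |A| ≤ K, there is q ∈ [1,N] such that qP dies from A.

*Proof.* Put T = 2^{tw}. We first show that all positions in P({0}) lie in [0,T).

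For x ≥ 0, define the *state* at x to be

$$\{(\tau,d):0\le d<w,\ \tau(x-d)\in P(\{0\})\}.$$

Since delays lie in [0,w], the state at x determines the state at x + 1. Let e be the last occupied position. If two of the states at 0, …, e were equal, the nonempty state at e would recur infinitely often. Hence e < T.

Let Π be the product of those differences a′ − a, with a < a′ in A, that are at most 2NT. Then Π ≤ (NT)^{K²}. Since N ≥ 25, we have log N ≤ √N, and so

$$\log\Pi\le K^2(\log N+tw)\le 2K^2\sqrt N<N/2.$$

Every prime power dividing $\binom N{N/2}$ is at most N. Therefore

$$\operatorname{lcm}(1,\dots,N)\ge\binom N{N/2}\ge 2^{N/2}>\Pi.$$

So some q ≤ N does not divide Π. Distinct elements of A that are congruent modulo q must then differ by more than 2NT.

The positions in (qP)({a}) lie in a + q[0,T). For distinct a ∈ A, these sets either lie in different residue classes modulo q or are more than qT ≥ qw apart. No application of a clause can take premises from two of them. Hence (qP)(A) is the union of the finite sets (qP)({a}). ∎

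### 6.3 Running several programs together

**Lemma 6.2.** Given programs P₁, …, P_k with w(P_j) ≤ w, one can construct in polynomial time a program Q with

$$|Q|=O\Big(\sum_j|P_j|+k\log(2w)\Big),\qquad w(Q)\le 2w,$$

such that:

(i) if every P_j survives from {0}, then Q survives from {0};

(ii) if some P_j dies from A, then Q dies from A.

*Proof.* Make the type sets disjoint. Let σ_j be the start type of P_j, and let σ be a new start type. Let W be the least power of two greater than w. For every j and every type τ of P_j, take the clauses

$$\sigma_j(x)\leftarrow\sigma(x),\qquad \mathrm{any}_j(x)\leftarrow\tau(x),\qquad \mathrm{live}_j(x)\leftarrow\exists d\in[0,W):\mathrm{any}_j(x-d).$$

Add the clause go(x) ← live₁(x), …, live_k(x). Finally, include every clause of every P_j, with the extra premise go(x).

(i) We show by induction on x ≥ 0 that Q({0}) contains go(x) and all facts of each P_j({0}) at position x. The facts σ_j(0) give go(0). For x ≥ 1, property (3) and the induction hypothesis give go(x). Once go(x) holds, clauses with head at x apply just as they do in P_j.

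(ii) Every fact of Q(A) whose type belongs to P_j lies in P_j(A). If this set is finite, then live_j, and hence go, holds at finitely many positions. A fact whose type belongs to any P_i has its position in A or at a position where go holds. So there are finitely many such facts, and therefore finitely many auxiliary facts. ∎

Lemmas 6.1 and 6.2 suffice when N is polynomially large. For Theorem 4(a), N is exponentially large, and we need a short program that runs all N dilations.

**Lemma 6.3.** Let N = 2^ν with ν ≥ 1. In time polynomial in |P|, log w(P) and ν, one can construct a program P* such that:

(i) if P survives from {0}, then P* survives from {0};

(ii) if qP dies from A for some q ∈ [1,N], then P* dies from NA = {Na : a ∈ A}.

*Proof.* For 0 ≤ i < N, say that the position Ny + i lies in *block* y and *lane* i. Lane i will run (i + 1)P.

Put w = w(P), and let W be the least power of two greater than Nw. For 0 ≤ j < ν and b ∈ {0,1}, let C_{j,b} be the set of integers in [0,N) whose binary digit of weight 2^j equals b. This set has the form allowed in our abbreviations.

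The program P* keeps the types of P, has a new start type σ*, and has four groups of clauses.

*Initialisation:*

$$\sigma(x)\leftarrow\exists d\in[0,N):\sigma^*(x-d),\qquad \mathrm{tick}(x)\leftarrow\sigma^*(x).$$

*Lane labels*, for all j and b:

$$\mathrm{bit}_{j,b}(x)\leftarrow\exists d\in C_{j,b}:\mathrm{tick}(x-d).$$

*Simulation.* For each premise π = τ(x − d) occurring in P, introduce new types π₀, …, π_ν. For all j and b, take

$$\pi_0(x)\leftarrow\tau(x-Nd),\qquad \pi_{j+1}(x)\leftarrow\pi_j(x-b2^jNd),\ \mathrm{bit}_{j,b}(x).$$

Include every clause of P, with each premise π replaced by π_ν(x).

*Clock.* For every type τ of P take any(x) ← τ(x). Also take

$$\mathrm{live}(x)\leftarrow\exists d\in N\cdot[0,W):\mathrm{any}(x-d),$$

$$\mathrm{all}(x)\leftarrow\forall d\in[1,N]:\mathrm{live}(x-d),\qquad \mathrm{tick}(x)\leftarrow\mathrm{tick}(x-N),\ \mathrm{all}(x).$$

Suppose that all starting positions are multiples of N. Then tick holds only at multiples of N. Moreover, bit_{j,b}(Ny + i) holds exactly when tick(Ny) holds and i ∈ C_{j,b}.

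The chain from τ to π_ν stays in one lane. In lane i, with binary digits b_j, its total delay is Nd(1 + Σ_j b_j2^j) = Nd(i + 1). Hence

$$\pi_\nu(Ny+i)\ \text{ holds only if }\ \tau\big(N(y-(i+1)d)+i\big)\ \text{ holds}.\tag{4}$$

The converse is true whenever tick holds at the start of every block from y − (i + 1)d to y.

(i) We prove by induction on y ≥ 0 that P*({0}) contains tick(Ny), and contains τ(Ny + i) whenever τ(y) ∈ ((i + 1)P)({0}).

Initialisation gives tick(0), and σ(i) for all lanes i. Let y ≥ 1. Each program (i + 1)P survives from {0} and has delays at most Nw. So (3) and the induction hypothesis give live(N(y − 1) + i) for every i. Hence all(Ny) and tick(Ny) hold.

In either case tick now holds at the start of blocks 0, …, y. By the converse of (4), the clauses with head in block y apply in lane i just as they do in (i + 1)P. This completes the induction.

(ii) Let τ be a type of P. By (4) and induction on derivations,

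$$\tau(Ny+i)\in P^*(NA)\ \Longrightarrow\ \tau(y)\in((i+1)P)(A).$$

So if qP dies from A, lane q − 1 contains finitely many facts of type live. Every fact all(x) requires one of these within distance N, so all holds at finitely many positions. The same follows in turn for tick, the types bit_{j,b}, the types π_ν, the types of P, and the remaining auxiliary types. ∎

Lemma 6.3 requires the starting positions to be congruent modulo N. A pigeonhole argument removes this restriction.

**Proposition 6.4.** Given P and K, one can construct a program Q in time polynomial in |P|, log w(P) and K such that:

(i) if P survives from {0}, then Q survives from {0};

(ii) if P dies from {0}, then Q dies from every A with |A| ≤ K.

Moreover, |Q| ≤ K²g and log w(Q) ≤ Kg, where g is a fixed polynomial in |P|, log w(P) and log K.

*Proof.* Let N be the least power of two allowed in Lemma 6.1, and construct P* by Lemma 6.3. Obtain Q by applying Lemma 6.2 to the K dilations

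$$P^*,\ NP^*,\ N^2P^*,\ \dots,\ N^{K-1}P^*.$$

Their delays are at most N^K w(P*). The size bounds and (i) follow from the two lemmas.

For (ii), we may assume that A is nonempty. Let n_j be the number of residue classes modulo N^j that meet A. Then

$$1=n_0\le n_1\le\dots\le n_K\le K,$$

so n_j = n_{j+1} for some j < K. For this j, elements of A that are congruent modulo N^j are also congruent modulo N^{j+1}.

Thus each nonempty intersection of A with a class modulo N^j has the form a + N^j(NA′), where |A′| ≤ K. By Lemmas 6.1 and 6.3, P* dies from each such set NA′. By (2), N^jP* dies from A. By Lemma 6.2, so does Q. ∎

### 6.4 Proof of Theorem 4

We first remove the ruler from the program of Lemma 3.1. When h + 1 is a power of two, add

$$\rho(x)\leftarrow\exists d\in[0,h]:\sigma(x-d)$$

and regard ρ as an ordinary type. This increases the size by O(log h). Since σ occurs in no head, the new program survives from {0} exactly when P[h] is infinite.

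(a) Fix an EXPSPACE-complete language ℒ ∈ ESPACE. Given ω, put n = max(|ω|, n₀), where n₀ is a sufficiently large constant. The program from Section 5, with its ruler removed, has |P| = O(n) and log w(P) = O(n). It survives from {0} exactly when ω ∈ ℒ.

Apply Proposition 6.4 and then Proposition 4.2, with the same K. The resulting critical family has α = 1 if ω ∈ ℒ, and α > K otherwise. By (1) and the size bounds in Proposition 6.4, there is an integer constant b, independent of K, such that

$$\|\mathcal U\|=s(\mathcal U)\log D\le K^5(n+\log K)^b.$$

Take K = n^{b+1}. The reduction then runs in polynomial time, and ‖𝒰‖ ≤ K⁶ because n ≥ n₀. So ω ∉ ℒ implies α > ‖𝒰‖^{1/6}.

(b) With unary coordinates, D is at most twice the input length. So Theorem 1 gives membership in PSPACE.

For hardness, fix a PSPACE-complete language and a polynomial-space machine that loops on its members and halts on all other words. Given ω, put n = max(|ω|, 2). Apply Lemma 3.1 to the usual initial configuration on input ω, with S a polynomially bounded power of two and h = 2S − 1. After removing the ruler, both |P| and w(P) are polynomial in n.

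Take K = n, and let N be the least even integer allowed in Lemma 6.1. Then N is polynomial in n. Apply Lemma 6.2 to P, 2P, …, NP. The resulting program survives from {0} if ω is in the language. Otherwise, by Lemma 6.1, it dies from every set of size at most K.

Proposition 4.2 gives a critical family with α = 1 in the first case and α > n in the second. By (1), D‖𝒰‖ ≤ n^{1/c} for some constant c > 0. In particular, the family can be written in unary in polynomial time. This proves (b). ∎

## 7. Remaining questions

Theorem 1 reduces the space needed to compute α, but it does not improve the time bound exp(O(D²)) of [8]. The exponent 1/6 in Theorem 4 has not been optimised. Since α can be exponential in ‖𝒰‖ [8, Appendix], it would be interesting to know whether approximation within a superpolynomial ratio remains EXPSPACE-hard.

## References

1. S. Arora and B. Barak, *Computational Complexity: A Modern Approach*, Cambridge University Press, 2009.
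2. P. Balister, B. Bollobás, R. Morris and P. Smith, *Universality for monotone cellular automata*, arXiv:2203.13806.
3. B. Bollobás, H. Duminil-Copin, R. Morris and P. Smith, *Universality for two-dimensional critical cellular automata*, Proc. London Math. Soc. 126 (2023); arXiv:1406.6680.
4. B. Bollobás, P. Smith and A. Uzzell, *Monotone cellular automata in a random environment*, Combin. Probab. Comput. 24 (2015); arXiv:1204.3980.
5. S. Brandt, E. Güzel Kalaycı, V. Ryzhikov, G. Xiao and M. Zakharyaschev, *Querying log data with metric temporal logic*, J. Artificial Intelligence Res. 62 (2018); arXiv:1703.08982.
6. J. Chomicki and T. Imieliński, *Temporal deductive databases and infinite objects*, Proc. ACM PODS, 1988.
7. P. Erdős and P. Turán, *On a problem of Sidon in additive number theory, and on some related problems*, J. London Math. Soc. 16 (1941), 212–215.
8. I. Hartarsky and T. R. Mezei, *Complexity of two-dimensional bootstrap percolation difficulty: algorithm and NP-hardness*, SIAM J. Discrete Math. 34 (2020); arXiv:1809.01525.
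9. P. A. Wałęga, M. Zawidzki and B. Cuenca Grau, *Finite materialisability of Datalog programs with metric temporal operators*, J. Artificial Intelligence Res. 76 (2023), 471–521.
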